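# Factorization systems are $t$-structures

Claude

*Autonomous unpublished manuscript*

**Contents.** Introduction · 1. Factorization systems · 2. Hearts and sieves · 3. The rest of the "Rosetta stone" · 4. The stable envelope · 5. A non-normal torsion theory

> … un système complexe, une écriture tout à la fois figurative, symbolique et phonétique …
>
> J.-F. Champollion

## Introduction

The "Rosetta stone" theorem of Fiorenza and Loregian ([FL16], [Lor20, Thm. 3.1.1]) identifies the $t$-structures on a stable $\infty$-category with its *normal torsion theories*. These are the factorization systems $(\mathcal E,\mathcal M)$ in which both classes satisfy 3-for-2 and the fibre of each reflection $X\to RX$ is a torsion object. The theorem leaves all other factorization systems undescribed, and the purpose of this paper is to describe them.

Call a factorization system *anchored* if the subcategory $\mathcal E/0=\{X\mid (X\to0)\in\mathcal E\}$ is coreflective. To each $t$-structure $\mathfrak t$ we attach a quasi-abelian category $\mathbf Q(\mathfrak t)$, its *sieved heart*.

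> **Theorem A** (3.1.1). The anchored factorization systems on a stable $\infty$-category correspond bijectively to the pairs $(\mathfrak t,\mathbb T)$, where $\mathfrak t$ is a $t$-structure and $\mathbb T$ is a reduced torsion pair in $\mathbf Q(\mathfrak t)$. In a presentable stable $\infty$-category, every factorization system generated by a set is anchored. Every torsion theory is anchored and normal, and the torsion theories are obtained by taking for $\mathbb T$ one canonical torsion pair.

The last sentence is the Rosetta stone with the normality hypothesis removed. The word "anchored" cannot be removed: Example 3.3.3 is a factorization system that lies over no $t$-structure. However, a larger category has enough $t$-structures to account for every factorization system.

> **Theorem B** (4.2.2). Let $\mathbf C$ be a weakly idempotent complete additive $\infty$-category, for instance a stable $\infty$-category or an abelian category. Then *all* factorization systems on $\mathbf C$ correspond bijectively to the balanced $t$-structures on the $\infty$-category $\mathbf K(\mathbf C)$ of bounded complexes over $\mathbf C$.

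Finally, normality is not automatic outside the stable setting.

> **Theorem C** (5.2.1). There is a non-normal torsion theory on a locally finitely presentable additive category.

This answers a question of Cassidy, Hébert and Kelly [CHK85], recorded as open in [RT07, 4.11(1)] and discussed in [Lor20, Remark 2.3.7]. We know of no earlier answer.

### Structure of the paper

Sections 1 and 2 prepare the proof of Theorem A, which is completed in Section 3. Section 4 proves Theorem B using only Section 1. Section 5 proves Theorem C and uses only the generalities of 1.1.1.

### A word on the state of the art

Loregian and Virili [LV20] carried the Rosetta stone to triangulated categories and stable derivators, again for normal torsion theories. Our Lemma 1.1.2 is a form of their homotopy orthogonality (Def. 1.1 of the arXiv version).

Xu, Zhang and Zhu [XZZ25] classify the factorization systems of an extriangulated category for an orthogonality relation that depends only on cones. In the stable case these are the Postnikov systems of 1.1.4, that is, the case of Theorem A with zero torsion class. In abelian categories, Gao, Yang and Zhang [GYZ26] classify torsion model structures without a normality hypothesis.

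The idea of viewing a factorization system as a generalized torsion theory on arrows is due to Grandis and Janelidze [GJ20] and to Mantovani, Messora and Vitale [MMV23]. Here it yields ordinary torsion pairs and ordinary $t$-structures. Proposition 2.2.2 is modelled on Happel–Reiten–Smalø tilting [HRS96]. Section 4 borrows the formalism of weight structures [Bon10, Sos19]. It treats a stable $\infty$-category as merely additive, as is done for synthetic spectra [Pst23].

### Notation and conventions

We work with quasicategories and enlarge the universe when necessary. Subcategories are full and replete. We write $\mathrm{Map}$ for mapping spaces, $\mathrm{map}$ for mapping spectra, and $[X,Y]=\pi_0\mathrm{Map}(X,Y)$. For subcategories, $\perp$ refers to contractibility of mapping spaces.

A $t$-structure $\mathfrak t=(\mathbf C_{\ge0},\mathbf C_{<0})$ is indexed homologically. It has heart $\mathbf C^\heartsuit$ and homotopy objects $\pi_n$. The triangle of an arrow $f$ is written
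$$X\xrightarrow{f}Y\xrightarrow{q_f}P_f\xrightarrow{\partial_f}X[1].$$
Signs play no role and are omitted. In Sections 1–3, $\mathbf C$ is stable.

## 1. Factorization systems

### 1.1 Orthogonality and cofibres

**Remark 1.1.1** (Standard facts). For $f\colon A\to B$ and $g\colon X\to Y$, the relation $f\perp g$ means that
$$\mathrm{Map}(B,X)\to\mathrm{Map}(A,X)\times_{\mathrm{Map}(A,Y)}\mathrm{Map}(B,Y)$$
is an equivalence. We use the following facts, valid in any $\infty$-category [Lur09, §5.2.8, 5.5.5.7].

1. In a factorization system $\mathbb F=(\mathcal E,\mathcal M)$ we have $\mathcal E={}^\perp\mathcal M$ and $\mathcal M=\mathcal E^\perp$, and factorizations are unique up to contractible choice. In particular, two systems with $\mathcal E\subseteq\mathcal E'$ and $\mathcal M\subseteq\mathcal M'$ coincide.
2. The class $\mathcal E$ is closed under pushouts. If $e\in\mathcal E$, then $ue\in\mathcal E$ if and only if $u\in\mathcal E$. The dual statements hold for $\mathcal M$.
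3. Suppose two classes are closed under equivalence of arrows, $\mathcal E\perp\mathcal M$, and every arrow factors as $me$. Then they form a factorization system.
4. In a presentable $\infty$-category, every set $\mathcal J$ of arrows *generates* a factorization system with $\mathcal M=\mathcal J^\perp$.

**Lemma 1.1.2** (Orthogonality criterion). *We have $f\perp g$ if and only if both of the following hold:*

(a) *$[P_f[n],P_g]=0$ for all $n\ge1$;*

(b) *the only $\varphi\in[P_f,P_g]$ with $\partial_g\varphi q_f=0$ is $\varphi=0$.*

*Proof.* The assignment $f\mapsto q_f$ is an autoequivalence of $\mathbf C^{\Delta[1]}$. Hence the spectrum of squares is
$$\mathrm{map}(f,g)\simeq\mathrm{map}(B,Y)\times_{\mathrm{map}(B,P_g)}\mathrm{map}(P_f,P_g).$$
Projection to the last factor gives a fibre sequence
$$\mathrm{map}(B,X)\to\mathrm{map}(f,g)\to\mathrm{map}(P_f,P_g).$$
Its first map is induced by $f\to\mathrm{id}_B$, so it sends a diagonal to the square it fills. Its connecting map is $\varphi\mapsto\partial_g\varphi q_f$. By the long exact sequence, the first map is bijective on $\pi_n$ for all $n\ge0$ exactly when (a) and (b) hold. ∎

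**Lemma 1.1.3** (Cutting the cofibre). *A factorization $f=f''f'$ gives a fibre sequence $P_{f'}\xrightarrow{i}P_f\xrightarrow{p}P_{f''}$ with $\partial_{f'}=\partial_f i$ and $q_{f''}=pq_f$. Every fibre sequence $P'\to P_f\to P''$ arises in this way.*

*Proof.* The first claim is the octahedral axiom. For the second, factor $f$ through $Y\times_{P_f}P'$. ∎

**Example 1.1.4** (Postnikov systems). Given $\mathfrak t$, put
$$\mathcal E_n=\{f\mid P_f\in\mathbf C_{\ge n}\},\qquad\mathcal M_n=\{g\mid P_g\in\mathbf C_{<n}\}.$$
These classes are orthogonal by 1.1.2. Cutting $P_f$ along its truncation sequence shows that they form a factorization system.

### 1.2 Reflections and anchors

Let $\mathbb F=(\mathcal E,\mathcal M)$ be a factorization system. For a class of arrows $\mathcal K$, put
$$0/\mathcal K=\{X\mid(0\to X)\in\mathcal K\},\qquad\mathcal K/0=\{X\mid(X\to0)\in\mathcal K\}.$$
Factor $0\to X$ as $0\to SX\to X$, and $X\to0$ as $X\to RX\to0$.

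**Lemma 1.2.1.**

1. *$R$ is a reflection onto $\mathcal M/0$ and inverts $\mathcal E$. Dually, $S$ is a coreflection onto $0/\mathcal E$ and inverts $\mathcal M$.*
2. *$\mathcal E/0=\ker R={}^\perp(\mathcal M/0)$ and $0/\mathcal M=\ker S=(0/\mathcal E)^\perp$.*
3. *$0/\mathcal E$ is the class of cofibres of arrows of $\mathcal E$, and $\mathcal M/0$ is the class of fibres of arrows of $\mathcal M$.*
4. *$0/\mathcal E\subseteq\mathcal E/0$ and $\mathcal M/0\subseteq0/\mathcal M$.*

*Proof.* We prove the first half of each statement. The relation $e\perp(V\to0)$ says that $\mathrm{Map}(-,V)$ inverts $e$, which gives (1). The arrow $X\to0$ lies in $\mathcal E$ if and only if $RX\simeq0$. By adjunction this means that $X\in{}^\perp(\mathcal M/0)$, which gives (2). Closure under pushouts gives (3). Cancellation applied to $0\to X\to0$ gives (4). ∎

**Definition 1.2.2** (Straddling). The system $\mathbb F$ *straddles* $\mathfrak t$ if $\mathcal E_1\subseteq\mathcal E\subseteq\mathcal E_0$. Equivalently, $\mathcal E\subseteq\mathcal E_0$ and $\mathcal M\subseteq\mathcal M_1$.

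**Lemma 1.2.3.** *$\mathbb F$ straddles $\mathfrak t$ if and only if $0/\mathcal E\subseteq\mathbf C_{\ge0}\subseteq\mathcal E/0$. In that case $\mathcal M/0\subseteq\mathbf C_{<0}\subseteq0/\mathcal M$.*

*Proof.* By 1.2.1(3), the two inclusions $\mathcal E\subseteq\mathcal E_0$ and $\mathcal M\subseteq\mathcal M_1$ say that $0/\mathcal E\subseteq\mathbf C_{\ge0}$ and $\mathcal M/0\subseteq\mathbf C_{<0}$. Take orthogonals and use 1.2.1(2). ∎

A coreflective subcategory closed under extensions is the class $\mathbf C_{\ge0}$ of a unique $t$-structure ([KV88]; dual of [Lur17, 1.2.1.16]). The subcategory $\mathcal E/0$ is closed under extensions by 1.2.1(2).

**Definition 1.2.4** (Anchored systems). The system $\mathbb F$ is *anchored* if $\mathcal E/0$ is coreflective. In that case $\mathfrak t(\mathbb F)$ denotes the $t$-structure with $\mathbf C_{\ge0}=\mathcal E/0$.

By 1.2.1(4) and 1.2.3, an anchored system $\mathbb F$ straddles $\mathfrak t(\mathbb F)$.

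## 2. Hearts and sieves

Throughout this section a $t$-structure $\mathfrak t$ is fixed.

### 2.1 The sieved heart

For $q\colon Y\to A$, let $\langle q\rangle$ be the class of arrows of $\mathrm{Ho}(\mathbf C)$ that factor through $q$. Such a class is a *principal sieve* on $A$.

For $\partial\colon A\to W$, put $\ker\partial=\{u\mid\partial u=0\}$. If $Y\xrightarrow qA\xrightarrow\partial W$ is a fibre sequence, then $\langle q\rangle=\ker\partial$. So every principal sieve has both descriptions.

**Definition 2.1.1** (Sieved heart). The objects of $\mathbf Q(\mathfrak t)$ are the pairs $(A,\sigma)$, where $A\in\mathbf C^\heartsuit$ and $\sigma$ is a principal sieve on $A$ in $\mathrm{Ho}(\mathbf C)$. A morphism $(A,\sigma)\to(A',\sigma')$ is an arrow $\varphi\colon A\to A'$ of the heart with $\varphi\sigma\subseteq\sigma'$.

If $\sigma=\langle q\rangle$ and $\sigma'=\ker\partial'$, the condition on $\varphi$ reads $\partial'\varphi q=0$. This condition is self-dual, so $\mathbf Q(\mathfrak t)^{\mathrm{op}}$ is the sieved heart of the opposite $t$-structure on $\mathbf C^{\mathrm{op}}$.

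Let $\sigma=\langle q\rangle=\ker\partial$. For $i\colon A'\to A$ and $p\colon A\to A''$, write $i^{-1}\sigma=\ker(\partial i)$ and $p\sigma=\langle pq\rangle$.

**Proposition 2.1.2.** *The category $\mathbf Q(\mathfrak t)$ is quasi-abelian. Up to isomorphism, its kernel–cokernel pairs are the sequences*
$$(A',i^{-1}\sigma)\xrightarrow{i}(A,\sigma)\xrightarrow{p}(A'',p\sigma)\tag{2.1}$$
*in which $0\to A'\to A\to A''\to0$ is exact in $\mathbf C^\heartsuit$.*

*Proof.* The category is additive, with direct sums taken componentwise. By the definition of morphisms, a kernel is the kernel in the heart with the inverse image sieve. Likewise a cokernel is the cokernel in the heart with the image sieve. This gives (2.1).

By duality, it remains to show that cokernels are stable under pullback. Pull $p$ back along $\psi\colon(B,\rho)\to(A'',p\sigma)$. The result is $D=A\times_{A''}B$, with the sieve of arrows whose two components lie in $\sigma$ and $\rho$.

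The projection $D\to B$ is an epimorphism, and $D\to A\oplus B\to A''$ is a fibre sequence in $\mathbf C$. For $u\in\rho$ we have $\psi u=pv$ for some $v\in\sigma$, so $(v,u)$ lifts to $D$. Thus the image sieve on $B$ is $\rho$, and the projection is a cokernel. ∎

**Definition 2.1.3** (Torsion pairs). A *torsion pair* $\mathbb T=(\mathcal T,\mathcal F)$ in $\mathbf Q(\mathfrak t)$ consists of two subcategories such that:

- $\mathrm{Hom}(\mathcal T,\mathcal F)=0$;
- every object is the middle term of a sequence (2.1) with first term in $\mathcal T$ and last term in $\mathcal F$.

It is *reduced* if $(A,0)\in\mathcal T$ implies $A=0$, where $0$ denotes the zero sieve. It is *generated by a set* if $\mathcal F$ is the right Hom-orthogonal of a set of objects.

### 2.2 From arrows to sieves

Call an arrow $u$ *thin* if $P_u\in\mathbf C^\heartsuit$, and put
$$h(u)=(P_u,\langle q_u\rangle)=(P_u,\ker\partial_u).$$
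Every object $(A,\langle q\rangle)$ has this form: take for $u$ the fibre of $q$.

We extend $h$ to $\mathcal E_0$ and to $\mathcal M_1$. The intersection of these two classes is the class of thin arrows.

- An arrow $f\colon X\to Y$ in $\mathcal E_0$ factors uniquely as $ue$, with $e\in\mathcal E_1$ and $u$ thin. Put
$$h(f)=h(u)=\big(\pi_0P_f,\ \langle Y\to P_f\to\pi_0P_f\rangle\big).$$
- An arrow $g\colon X\to Y$ in $\mathcal M_1$ factors uniquely as $mu$, with $u$ thin and $m\in\mathcal M_0$. Put
$$h(g)=h(u)=\big(\pi_0P_g,\ \ker(\pi_0P_g\to P_g\to X[1])\big).$$

The explicit formulas come from 1.1.3.

**Lemma 2.2.1.** *For $f\in\mathcal E_0$ and $g\in\mathcal M_1$, we have $f\perp g$ if and only if $\mathrm{Hom}(hf,hg)=0$.*

*Proof.* Since $P_f\in\mathbf C_{\ge0}$ and $P_g\in\mathbf C_{\le0}$, condition (a) of 1.1.2 holds, and $[P_f,P_g]=\mathrm{Hom}(\pi_0P_f,\pi_0P_g)$. Under this identification, the $\varphi$ with $\partial_g\varphi q_f=0$ are exactly the morphisms $hf\to hg$. ∎

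**Proposition 2.2.2.** *The factorization systems straddling $\mathfrak t$ correspond bijectively to the torsion pairs in $\mathbf Q(\mathfrak t)$. The system $\mathbb F$ goes to the pair $\mathbb T(\mathbb F)$ of essential images $(h\mathcal E,h\mathcal M)$. The pair $\mathbb T$ goes to the system $\mathbb F(\mathfrak t,\mathbb T)$ with classes*
$$\mathcal E=\{f\in\mathcal E_0\mid hf\in\mathcal T\},\qquad\mathcal M=\{g\in\mathcal M_1\mid hg\in\mathcal F\}.\tag{2.2}$$

*Proof.* Let $\mathbb F$ straddle $\mathfrak t$. By 2.2.1, $\mathrm{Hom}(h\mathcal E,h\mathcal M)=0$. Take a thin arrow $u$ and its factorization $u=me$. In the fibre sequence $P_e\to P_u\to P_m$ we have $P_e\in\mathbf C_{\ge0}$ and $P_m\in\mathbf C_{\le0}$.

Now $P_e$ is an extension of $P_u$ and $P_m[-1]$, so it lies in $\mathbf C_{\le0}$. Similarly $P_m$ is an extension of $P_u$ and $P_e[1]$, so it lies in $\mathbf C_{\ge0}$. Thus $e$ and $m$ are thin. By 1.1.3, $he\to hu\to hm$ is a sequence of the form (2.1). Hence $\mathbb T(\mathbb F)$ is a torsion pair.

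Conversely, let $\mathbb T$ be a torsion pair. The classes (2.2) are closed under equivalence and are orthogonal by 2.2.1. Given any arrow $f$, cut its cofibre in degrees $0$ and $1$. This gives $f=m_0ue_1$ with $e_1\in\mathcal E_1$, $u$ thin and $m_0\in\mathcal M_0$.

Next cut $P_u$ along the torsion sequence of $hu$. By 1.1.3 we get $u=u''u'$, with both factors thin, $hu'\in\mathcal T$ and $hu''\in\mathcal F$. Then $f=(m_0u'')(u'e_1)$ is a factorization for the classes (2.2). So they form a factorization system, and it straddles $\mathfrak t$.

Every object of $\mathbf Q(\mathfrak t)$ is $h$ of a thin arrow, so $\mathbb T(\mathbb F(\mathfrak t,\mathbb T))=\mathbb T$. Each class of $\mathbb F$ is contained in the corresponding class of $\mathbb F(\mathfrak t,\mathbb T(\mathbb F))$, so these two systems coincide by 1.1.1(1). ∎

## 3. The rest of the "Rosetta stone"

### 3.1 The classification

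The dictionary is as follows. The dense torsion pair $\mathbb D$ is defined in 3.2.1.

| Factorization systems | $t$-structures and torsion pairs |
|---|---|
| anchored system | pair $(\mathfrak t,\mathbb T)$ with $\mathbb T$ reduced |
| $\mathcal E/0$ | $\mathbf C_{\ge0}$ |
| factorization of a thin arrow | torsion sequence in $\mathbf Q(\mathfrak t)$ |
| Postnikov system $(\mathcal E_1,\mathcal M_1)$ | $\mathcal T=0$ |
| torsion theory | $\mathbb T=\mathbb D$ |

**Theorem 3.1.1.** *Let $\mathbf C$ be a stable $\infty$-category.*

1. *The assignment $\mathbb F\mapsto(\mathfrak t(\mathbb F),\mathbb T(\mathbb F))$ is a bijection from anchored factorization systems to pairs $(\mathfrak t,\mathbb T)$ with $\mathbb T$ a reduced torsion pair in $\mathbf Q(\mathfrak t)$. Its inverse is given by (2.2).*
2. *Suppose $\mathbf C$ is presentable. Then every factorization system generated by a set is anchored. These systems correspond to the pairs in which $\mathbf C_{\ge0}$ is presentable and $\mathbb T$ is generated by a set.*
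3. *Every torsion theory is anchored and normal. The torsion theories correspond to the pairs $(\mathfrak t,\mathbb D)$.*

We prove the three parts separately. Part (1) follows from 2.2.2, the remark after 1.2.4, and the next lemma.

**Lemma 3.1.2.** *The system $\mathbb F(\mathfrak t,\mathbb T)$ satisfies $\mathcal E/0=\mathbf C_{\ge0}$ if and only if $\mathbb T$ is reduced.*

*Proof.* The arrow $X\to0$ has cofibre $X[1]$, with $q=0$. So $X\in\mathcal E/0$ if and only if $X\in\mathbf C_{\ge-1}$ and $(\pi_{-1}X,0)\in\mathcal T$. If $\mathbb T$ is reduced, this says $X\in\mathbf C_{\ge0}$. If $(A,0)\in\mathcal T$ with $A\neq0$, then $A[-1]$ lies in $\mathcal E/0$ but not in $\mathbf C_{\ge0}$. ∎

**Lemma 3.1.3.** *Suppose $\mathbf C$ and $\mathbf C_{\ge0}$ are presentable. Then every set $\mathcal S$ of objects of $\mathbf Q(\mathfrak t)$ generates a torsion pair, and the corresponding factorization system is generated by a set.*

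*Proof.* Choose a set $\mathcal G$ generating $\mathbf C_{\ge0}$ under colimits. By 1.1.2, $(G\to0)\perp g$ if and only if $\mathrm{Map}(G[1],P_g)$ is contractible. So the arrows $G\to0$, for $G\in\mathcal G$, have right orthogonal $\mathcal M_1$.

Add to them thin arrows representing the objects of $\mathcal S$. The resulting set lies in $\mathcal E_0$, so the system it generates straddles $\mathfrak t$. By 2.2.1, its right class is $\{g\in\mathcal M_1\mid\mathrm{Hom}(\mathcal S,hg)=0\}$. Now apply 2.2.2. ∎

*Proof of 3.1.1(2).* Let $\mathcal M=\mathcal J^\perp$ for a set $\mathcal J$. Then $\mathcal M/0$ consists of the $\mathcal J$-local objects, so it is presentable [Lur09, 5.5.4.15].

The subcategory $\mathcal E/0$ is the kernel of the colimit-preserving functor $R\colon\mathbf C\to\mathcal M/0$. It is therefore presentable and closed under colimits [Lur09, 5.5.3.13]. By the adjoint functor theorem it is coreflective, so $\mathbb F$ is anchored.

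Applying 2.2.1 to thin arrows $g$ shows that $\mathcal F$ is the right orthogonal of $h\mathcal J$. The converse is 3.1.3. ∎

**Corollary 3.1.4.** *Every factorization system on a small stable $\infty$-category $\mathbf C$ is the restriction of a system $\mathbb F(\mathfrak t,\mathbb T)$ on $\mathrm{Ind}(\mathbf C)$.*

*Proof.* Let $(\hat{\mathcal E},\hat{\mathcal M})$ be the system on $\mathrm{Ind}(\mathbf C)$ generated by the set $\mathcal E$. It is anchored by 3.1.1(2). The arrows of $\mathbf C$ lying in $\hat{\mathcal M}$ are those of $\mathcal E^\perp=\mathcal M$. The arrows of $\mathbf C$ lying in $\hat{\mathcal E}$ include $\mathcal E$ and are left orthogonal to $\mathcal M$, so they are exactly those of $\mathcal E$. ∎

### 3.2 Normality

Recall that $\mathbb F$ is a *torsion theory* if both classes satisfy 3-for-2. A torsion theory is *normal* if the fibre of every $X\to RX$ lies in $\mathcal E/0$ and the cofibre of every $SX\to X$ lies in $\mathcal M/0$.

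**Definition 3.2.1** (The dense torsion pair). For a fibre sequence $Y\xrightarrow qA\xrightarrow\partial W$ with $A\in\mathbf C^\heartsuit$, put
$$I(A,\langle q\rangle)=\operatorname{im}\pi_0q=\ker\pi_0\partial\subseteq A.$$
The pair $\mathbb D$ has torsion class $\{I=A\}$ and torsion-free class $\{I=0\}$.

Morphisms of $\mathbf Q(\mathfrak t)$ preserve $I$. So $I$ depends only on the sieve, and the two classes are Hom-orthogonal. Taking $A'=I$ in (2.1) gives a first term with $\ker\pi_0(\partial i)=A'$ and a last term with $\operatorname{im}\pi_0(pq)=0$. Thus $\mathbb D$ is a torsion pair. It is reduced because $I(A,0)=0$.

**Lemma 3.2.2.** *The system $\mathbb F(\mathfrak t,\mathbb D)$ has $R=\tau_{<0}$ and $S=\tau_{\ge0}$. Its left class consists of the arrows inverted by $\tau_{<0}$, and its right class of those inverted by $\tau_{\ge0}$.*

*Proof.* Suppose $\tau_{<0}f$ is invertible. Since $\tau_{<0}$ is a left adjoint, $\tau_{<0}P_f\simeq0$. Since $\pi_{-1}f$ is injective, $\pi_0q_f$ is an epimorphism. Hence $f\in\mathcal E$. Dually, the arrows inverted by $\tau_{\ge0}$ lie in $\mathcal M$.

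In particular $\mathbf C_{\ge0}\subseteq0/\mathcal E$ and $\mathbf C_{<0}\subseteq\mathcal M/0$. These are equalities by 1.2.3, so $S=\tau_{\ge0}$ and $R=\tau_{<0}$. Then 1.2.1(1) gives the remaining inclusions. ∎

The next statement contains 3.1.1(3). The implication (ii)⇒(iii) is the "Sator lemma" [Lor20, 2.3.11], whose converse therefore also holds.

**Proposition 3.2.3.** *For a factorization system $\mathbb F$ on $\mathbf C$, the following are equivalent:*

(i) *$\mathbb F$ is a normal torsion theory;*

(ii) *$\mathbb F$ is a torsion theory;*

(iii) *$0/\mathcal E=\mathcal E/0$ and $0/\mathcal M=\mathcal M/0$;*

(iv) *$\mathbb F=\mathbb F(\mathfrak t,\mathbb D)$ for some $\mathfrak t$.*

*Proof.* The implication (i)⇒(ii) is trivial. For (ii)⇒(iii), apply 3-for-2 to $0\to X\to0$.

Assume (iii). Then $\mathcal E/0=0/\mathcal E$ is coreflective, so $\mathbb F$ is anchored. For $\mathfrak t=\mathfrak t(\mathbb F)$ we get
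$$\mathbf C_{<0}=(0/\mathcal E)^\perp=0/\mathcal M=\mathcal M/0.$$
Hence $R=\tau_{<0}$ and $S=\tau_{\ge0}$. By 1.2.1(1) and 3.2.2, both classes of $\mathbb F$ are contained in those of $\mathbb F(\mathfrak t,\mathbb D)$. This gives (iv).

Assume (iv). By 3.2.2 each class is the preimage of the equivalences under a functor, so it satisfies 3-for-2. Also $SX\to X\to RX$ is the truncation sequence, which gives (i). ∎

### 3.3 Examples

**Example 3.3.1** (Vector spaces). Let $\mathbf C=\mathbf D^b(k)$ for a field $k$. The subcategory $\mathcal E/0$ is closed under sums, summands and $[1]$. So it is $0$, $\mathbf C$, or a shift of the standard aisle, and every system is anchored.

For the standard $t$-structure, a principal sieve on $A$ is determined by the subspace $I\subseteq A$. So $\mathbf Q(\mathfrak t)$ has two indecomposable objects, $(k,0)$ and $(k,k)$. The reduced torsion pairs are therefore $\mathbb D$ and the pair with $\mathcal T=0$.

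Thus $\mathbf D^b(k)$ has the two trivial systems and, for each integer, one Postnikov system and one torsion theory. It has no others.

**Example 3.3.2** (Sieves see more than homotopy groups). Take spectra with the standard $t$-structure, and let $H=H\mathbb F_2$. By 3.1.3, the object $(\mathbb F_2,\langle Sq^2\colon H[-2]\to H\rangle)$ generates a torsion pair, and hence a factorization system.

For $W\in\mathbf{Sp}_{\le0}$, formula (2.2) says that $W[-1]\in\mathcal M/0$ if and only if no nonzero map $H\to W$ vanishes after precomposition with $Sq^2$. This holds for $W=H\oplus H[-1]$ and fails for the cofibre of $Sq^2$. These two spectra have the same homotopy groups, so the heart alone cannot replace $\mathbf Q(\mathfrak t)$.

**Example 3.3.3** (A system straddling no $t$-structure). We construct such a system on $\mathrm{Perf}(\mathcal O)$, where $\mathcal O=\mathbb Z_{(2)}\cap\mathbb Z_{(3)}$.

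*Step 1.* Give $\mathrm{Perf}(\mathbb Z_{(\ell)})$ its standard $t$-structure. For $\partial\colon A\to W$ with $A$ in the heart, put
$$J(A,\ker\partial)=\ker\big(A\to\pi_0W/\ell\big).$$
A morphism $\varphi\colon(A,\ker\partial)\to(A',\ker\partial')$ satisfies $\partial'\varphi=\psi\partial$ for some $\psi$, so it preserves $J$.

Take the subobject $J$ in (2.1). The first term then satisfies $J=A'$. The sieve of the last term is the kernel of $A/J\to W''$, where $W''=\mathrm{cofib}(J\to W)$. Since $\pi_0W''/\ell=\pi_0W/\ell$, the last term has $J=0$.

So $(\{J=A\},\{J=0\})$ is a torsion pair. It is reduced by Nakayama's lemma, since $J(A,0)=\ell A$. Its torsion-free objects are killed by $\ell$. The corresponding system $(\mathcal E^\ell,\mathcal M^\ell)$ therefore has two properties:

- (α) rationalization sends its classes into the classes $(\mathcal E_0,\mathcal M_0)$ of $\mathrm{Perf}(\mathbb Q)$;
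- (β) the objects of $\mathcal E^\ell/0$ are concentrated in degrees $\ge0$.

*Step 2.* On $\mathrm{Perf}(\mathbb Z_{(3)})$ use the duality $DX=X^\vee[-2]$ to form the system $(D\mathcal M^3,D\mathcal E^3)$. Since $P_{Dg}\simeq P_g^\vee[-1]$, this system also satisfies (α). By (β), the objects of $0/D\mathcal E^3=D(\mathcal E^3/0)$ are rationally concentrated in degrees $\le-2$.

*Step 3.* Zariski descent gives
$$\mathrm{Perf}(\mathcal O)\simeq\mathrm{Perf}(\mathbb Z_{(2)})\times_{\mathrm{Perf}(\mathbb Q)}\mathrm{Perf}(\mathbb Z_{(3)}).$$
Define $(\mathcal E,\mathcal M)$ componentwise, using $(\mathcal E^2,\mathcal M^2)$ and $(D\mathcal M^3,D\mathcal E^3)$. The classes are orthogonal by (α), because mapping spaces in a pullback are pullbacks. The two componentwise factorizations of an arrow glue, by (α) and the uniqueness of factorizations over $\mathbb Q$. So $(\mathcal E,\mathcal M)$ is a factorization system.

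Suppose it straddles some $\mathfrak t$. By 1.2.3, $\mathbf C_{\ge0}\subseteq\mathcal E/0$ is rationally in degrees $\ge0$, and $\mathbf C_{<0}\subseteq0/\mathcal M$ is rationally in degrees $\le-2$. Then $\mathcal O[-1]$ has no truncation sequence, a contradiction. In particular the system is not anchored.

## 4. The stable envelope

In this section $\mathbf C$ is an additive $\infty$-category. We assume it is *weakly idempotent complete*: every split monomorphism in $\mathrm{Ho}(\mathbf C)$ has a complement.

### 4.1 Two-term objects

The mapping spaces of $\mathbf C$ are connective spectra, and the Yoneda functor embeds $\mathbf C$ fully into the finite-product-preserving functors $\mathbf C^{\mathrm{op}}\to\mathbf{Sp}$ [Lur18, §C.1.5]. Let $\mathbf K=\mathbf K(\mathbf C)$ be the smallest stable subcategory containing the image. For an ordinary additive category, $\mathrm{Ho}(\mathbf K)$ is the bounded homotopy category.

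Write $\Sigma$ for the suspension of $\mathbf K$. When $\mathbf C$ is stable, $\Sigma$ differs from the shift $[1]$ of $\mathbf C$. By construction,
$$[X,\Sigma^nY]=0\qquad\text{for }X,Y\in\mathbf C\text{ and }n>0.\tag{4.1}$$

Let $\mathcal A*\mathcal B$ be the class of middle terms of fibre sequences $A\to Z\to B$ with $A\in\mathcal A$ and $B\in\mathcal B$. This operation is associative by the octahedral axiom. Since split extensions can be reordered, we have the *swap rule*:
$$[\mathcal B,\Sigma\mathcal A]=0\quad\Longrightarrow\quad\mathcal A*\mathcal B\subseteq\mathcal B*\mathcal A.$$

Put $\mathbf K\langle a,b\rangle=\Sigma^a\mathbf C*\Sigma^{a+1}\mathbf C*\dots*\Sigma^b\mathbf C$. By (4.1) we have $\mathbf C*\mathbf C=\mathbf C$, and the swap rule shows that each $\mathbf K\langle a,b\rangle$ is closed under extensions. The union of these classes is then a stable subcategory, so it equals $\mathbf K$.

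For an arrow $f$ of $\mathbf C$, let $\nu f$ be its cofibre *in $\mathbf K$*. The objects $\nu f$ make up $\mathbf K\langle0,1\rangle$, and we call them *two-term*.

**Lemma 4.1.1.** *We have $\mathbf K\langle-1,0\rangle\cap\mathbf K\langle0,1\rangle=\mathbf C$.*

*Proof.* Let $f\colon X\to Y$, and suppose $\nu f\in\mathbf K\langle-1,0\rangle$. Then $\nu f\to\Sigma X$ vanishes by (4.1). So $f$ is a split monomorphism and $\nu f$ is its complement, which lies in $\mathbf C$. ∎

**Lemma 4.1.2.** *We have $f\perp g$ in $\mathbf C$ if and only if $\mathrm{Map}_{\mathbf K}(\nu f,\nu g)$ is contractible.*

*Proof.* Since $\mathbf C$ is full in $\mathbf K$, we may apply 1.1.2 in $\mathbf K$. By (4.1), the composite $\partial_g\varphi q_f$ is always zero. So condition (b) says $[\nu f,\nu g]=0$, and condition (a) is the vanishing of the higher homotopy groups. ∎

### 4.2 Balanced $t$-structures

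**Definition 4.2.1** (Balanced $t$-structures). A $t$-structure $(\mathcal X,\mathcal Y)=(\mathbf K_{\ge0},\mathbf K_{<0})$ on $\mathbf K$ is *balanced* if:

- (B1) both truncations of a two-term object are two-term;
- (B2) for $X\in\mathbf C$, if $X\in\mathcal X$ then $\Sigma^nX\in\mathcal X$ for all $n\in\mathbb Z$, and if $\Sigma X\in\mathcal Y$ then $\Sigma^nX\in\mathcal Y$ for all $n\in\mathbb Z$.

**Theorem 4.2.2.** *The assignment*
$$(\mathcal X,\mathcal Y)\longmapsto\big(\{f\mid\nu f\in\mathcal X\},\ \{g\mid\nu g\in\mathcal Y\}\big)$$
*is a bijection from the balanced $t$-structures on $\mathbf K(\mathbf C)$ to the factorization systems on $\mathbf C$.*

We first check that the assignment is well defined, and then construct its inverse.

**Lemma 4.2.3.** *If (B1) holds, these two classes form a factorization system.*

*Proof.* They are closed under equivalence, and they are orthogonal by 4.1.2. Given $f\colon X\to Y$, cut $\nu f$ along its truncation sequence $P'\to\nu f\to P''$, using 1.1.3 in $\mathbf K$. We obtain $X\to Z\to Y$ with cofibres $P'\in\mathcal X$ and $P''\in\mathcal Y$. Both are two-term by (B1). Therefore
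$$Z\in\mathbf C*\mathbf K\langle0,1\rangle=\mathbf K\langle0,1\rangle,\qquad Z\in\mathbf K\langle-1,0\rangle*\mathbf C=\mathbf K\langle-1,0\rangle.$$
By 4.1.1, $Z$ lies in $\mathbf C$. ∎

Now let $\mathbb F=(\mathcal E,\mathcal M)$ be a factorization system on $\mathbf C$. Define two subcategories of $\mathbf K$:

- $\mathcal X(\mathbb F)$ is the closure under extensions of the objects $\Sigma^n\nu e$ with $e\in\mathcal E$ and $n\ge0$, together with the objects $\Sigma^nU$ with $U\in0/\mathcal E$ and $n\in\mathbb Z$.
- $\mathcal Y(\mathbb F)$ is the closure under extensions of the objects $\Sigma^n\nu m$ with $m\in\mathcal M$ and $n\le0$, together with the objects $\Sigma^nV$ with $V\in\mathcal M/0$ and $n\in\mathbb Z$.

**Proposition 4.2.4.** *The pair $(\mathcal X,\mathcal Y)=(\mathcal X(\mathbb F),\mathcal Y(\mathbb F))$ is a balanced $t$-structure, and its associated factorization system is $\mathbb F$.*

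*Proof.* Clearly $\Sigma\mathcal X\subseteq\mathcal X$ and $\Sigma^{-1}\mathcal Y\subseteq\mathcal Y$.

*Orthogonality.* By 4.1.2, $\mathrm{Map}(\nu e,\nu m)$ is contractible. Let $e\colon A\to B$ lie in $\mathcal E$, and let $V\in\mathcal M/0$. The map $\mathrm{map}_{\mathbf K}(B,V)\to\mathrm{map}_{\mathbf K}(A,V)$ is a map of connective spectra and an equivalence on underlying spaces. So its fibre $\mathrm{map}_{\mathbf K}(\nu e,V)$ is the zero spectrum.

This includes the case $\nu e=U$, where $e=(0\to U)$. Dually, $\mathrm{map}_{\mathbf K}(U,\nu m)=0$. These cases cover all pairs of generators, so $\mathcal X\perp\mathcal Y$.

*Decomposition.* Orthogonality and the swap rule give
$$\Sigma^{-1}\mathcal Y*\mathcal X\subseteq\mathcal X*\Sigma^{-1}\mathcal Y,\qquad\mathcal Y*\Sigma\mathcal X\subseteq\Sigma\mathcal X*\mathcal Y.\tag{4.2}$$
Hence both right-hand sides are closed under extensions. For $X\in\mathbf C$ consider the fibre sequences
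$$\Sigma^nSX\to\Sigma^nX\to\Sigma^n\nu(SX\to X)\qquad(n\le-1),$$
$$\Sigma^{n-1}\nu(X\to RX)\to\Sigma^nX\to\Sigma^nRX\qquad(n\ge2).$$
They show that $\mathbf K\langle a,-1\rangle\subseteq\mathcal X*\Sigma^{-1}\mathcal Y$ and $\mathbf K\langle2,b\rangle\subseteq\Sigma\mathcal X*\mathcal Y$.

A factorization $f=me$ gives a fibre sequence $\nu e\to\nu f\to\nu m$, so $\mathbf K\langle0,1\rangle\subseteq\mathcal X*\mathcal Y$. For $a\le-1$ and $b\ge2$, two applications of (4.2) now give
$$\mathbf K\langle a,b\rangle\subseteq(\mathcal X*\Sigma^{-1}\mathcal Y)*(\mathcal X*\mathcal Y)*(\Sigma\mathcal X*\mathcal Y)\subseteq\mathcal X*\mathcal Y*\Sigma\mathcal X*\mathcal Y\subseteq\mathcal X*\mathcal Y.$$
Thus $(\mathcal X,\mathcal Y)$ is a $t$-structure.

*Balance.* The sequence $\nu e\to\nu f\to\nu m$ proves (B1). If $\nu f\in\mathcal X$, then $f\perp\mathcal M$ by 4.1.2, so $f\in\mathcal E$. The dual holds for $\mathcal Y$. So the associated system is $\mathbb F$.

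Finally, $X=\nu(0\to X)$ and $\Sigma X=\nu(X\to0)$. Thus $X\in\mathcal X$ means $X\in0/\mathcal E$, and $\Sigma X\in\mathcal Y$ means $X\in\mathcal M/0$. This proves (B2). ∎

*Proof of Theorem 4.2.2.* By 4.2.3 and 4.2.4, only injectivity remains. Let $(\mathcal X,\mathcal Y)$ be balanced, with associated system $\mathbb F$. By (B2), $\mathcal X(\mathbb F)\subseteq\mathcal X$ and $\mathcal Y(\mathbb F)\subseteq\mathcal Y$. Both pairs are $t$-structures, so they coincide. ∎

## 5. A non-normal torsion theory

Let $(\mathcal E,\mathcal M)$ be a torsion theory on a pointed category with kernels and cokernels. Write $\sigma_Z\colon SZ\to Z$ for its coreflections and $\rho_Z\colon Z\to RZ$ for its reflections.

Rosický and Tholen [RT07, 4.8–4.11] assume that each $\sigma_Z$ is a kernel and each $\rho_Z$ is a cokernel. They call the theory *normal* if
$$\operatorname{coker}(\sigma_Z)\circ\ker(\rho_Z)=0\qquad\text{for all }Z.$$
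Under their assumption, this is equivalent to the kernel of each $\rho_Z$ lying in $\mathcal E/0$. Our example satisfies their assumption and is not normal.

### 5.1 An algebra of dimension 29

Let $k$ be a field. Let $\Lambda$ be the $k$-linear category with five objects $T,K,X,Q,F$, generated by the arrows
$$T\xrightarrow{a}K\xrightarrow{c}X\xrightarrow{c'}Q\xrightarrow{a'}F,\qquad K\xrightarrow{b}F\xrightarrow{w}T\xrightarrow{b'}Q,$$
subject to the relations
$$ba=0,\qquad a'b'=0,\qquad c'c=b'wb.$$
It has an anti-automorphism exchanging $T$ with $F$, $K$ with $Q$, and primed with unprimed arrows, while fixing $X$ and $w$. We call it *duality*.

Read from left to right, the relations form a terminating rewriting system without overlaps. By the diamond lemma [Ber78], the words containing none of $ba$, $a'b'$, $c'c$ form a basis.

We identify each object $v$ with the projective module $\Lambda(-,v)$. As vector spaces,
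$$F=\mathrm{span}(1,b,a',a'c'),\qquad T=k1\oplus wF,\qquad K=k1\oplus aT,$$
$$X=k1\oplus cK,\qquad Q=\mathrm{span}(1,c')\oplus b'T.$$
Left multiplication by each of $w,a,c,b'$ is injective. So $\Lambda$ has dimension $4+5+6+7+7=29$. The relations are homogeneous if $c$ has degree 2 and the other arrows have degree 1. Hence the arrows generate a nilpotent ideal, which is the radical.

These bases, together with $c'c=b'wb$, give four exact sequences of modules:
$$0\to T\xrightarrow{a}K\xrightarrow{b}F,\qquad0\to T\xrightarrow{b'}Q\xrightarrow{a'}F,$$
$$0\to K\xrightarrow{c}X\xrightarrow{a'c'}F,\qquad0\to T\xrightarrow{ca}X\xrightarrow{c'}Q.\tag{5.1}$$

**Lemma 5.1.1.** *The category $\mathbf P$ of all projective $\Lambda$-modules is locally finitely presentable, and its limits are computed in modules.*

*Proof.* The radicals of $T$, $K$ and $X$ are projective. The radical of $F$ is $\operatorname{im}b\oplus\operatorname{im}a'$, which has projective dimension at most 1 by (5.1). The radical of $Q$ contains $b'T\cong T$ with quotient $X/cK$, so it too has projective dimension at most 1.

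Hence $\Lambda$ has global dimension at most 2, and $\mathbf P$ is closed under kernels. Over a finite-dimensional algebra, products and filtered colimits of projectives are projective [Bas60, Cha60]. A full subcategory of a module category closed under limits and filtered colimits is reflective and locally finitely presentable [AR94, 2.48, 1.46]. ∎

We have $\Lambda(T,F)=0$. For $v=T,K,X,Q$, the space $\Lambda(T,v)$ is spanned respectively by $1,\ a,\ ca,\ b'$. Dually, for $v=F,Q,X,K$, the space $\Lambda(v,F)$ is spanned respectively by $1,\ a',\ a'c',\ b$.

**Lemma 5.1.2.** *A morphism $\varphi$ of $\mathbf P$ inverted by both $\mathrm{Hom}(T,-)$ and $\mathrm{Hom}(-,F)$ is invertible.*

*Proof.* Each projective has the form $\bigoplus_vV_v\otimes v$. Modulo the radical, $\varphi$ induces linear maps $\varphi_v$ between the multiplicity spaces. Since the radical is nilpotent, it suffices to show that every $\varphi_v$ is bijective.

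The functor $\mathrm{Hom}(T,-)$ takes the value $V_T\oplus V_K\oplus V_X\oplus V_Q$. Postcomposition with a nontrivial path kills $ca$ and $b'$, and sends $a$ to a multiple of $ca$. So $\mathrm{Hom}(T,\varphi)$ is block triangular with diagonal blocks $\varphi_v$, and it preserves the subspaces $V_X$, $V_Q$ and $V_X\oplus V_K$.

Dually, $\mathrm{Hom}(-,F)$ takes the value $V_F^*\oplus V_Q^*\oplus V_X^*\oplus V_K^*$. The map $\mathrm{Hom}(\varphi,F)$ has diagonal blocks $\varphi_v^*$, and it preserves $V_X^*$, $V_K^*$ and $V_X^*\oplus V_Q^*$.

Both maps are bijective. So $\varphi_X$ and $\varphi_Q$ are injective, while $\varphi_X$ and $\varphi_K$ are surjective. In particular $\varphi_X$ is bijective.

Both maps remain bijective after dividing out the $X$-block. This shows that $\varphi_K$ is injective and $\varphi_Q$ is surjective, so these two are bijective as well. Dividing out the $K$- and $Q$-blocks then shows that $\varphi_T$ and $\varphi_F$ are bijective. ∎

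### 5.2 The torsion theory

**Theorem 5.2.1.** *The classes*
$$\mathcal E=\{\varphi\mid\mathrm{Hom}(\varphi,F)\text{ is bijective}\},\qquad\mathcal M=\{\varphi\mid\mathrm{Hom}(T,\varphi)\text{ is bijective}\}$$
*form a torsion theory on $\mathbf P$. Every $\sigma_Z$ is a kernel and every $\rho_Z$ is a cokernel, but*
$$\operatorname{coker}(\sigma_X)\circ\ker(\rho_X)\ne0.$$

*Proof.* The class $\mathcal M$ is $\{0\to T\}^\perp$. By 5.1.1 and 1.1.1(4), it is the right class of a factorization system $(\mathcal E',\mathcal M)$. Since $(F\to0)\in\mathcal M$, we have $\mathcal E'\subseteq\mathcal E$.

Conversely, let $\varphi\in\mathcal E$ and factor it as $me$ in this system. Then $m\in\mathcal E\cap\mathcal M$, so $m$ is invertible by 5.1.2. Hence $\mathcal E'=\mathcal E$. Each class is the preimage of the bijections under a functor, so both satisfy 3-for-2.

The description of $\Lambda(T,v)$ and $\Lambda(v,F)$ gives the coreflections and reflections of the indecomposable objects:

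| $v$ | $T$ | $K$ | $X$ | $Q$ | $F$ |
|---|---|---|---|---|---|
| $\sigma_v$ | $1$ | $a$ | $ca$ | $b'$ | $0\to F$ |
| $\rho_v$ | $T\to0$ | $b$ | $a'c'$ | $a'$ | $1$ |

For a general object one takes direct sums, under which $\mathcal E$ and $\mathcal M$ are closed. By (5.1), each $\sigma_v$ is a kernel.

Duality turns (5.1) into four cokernel sequences in $\mathbf P$. Indeed, exactness of $\mathrm{Hom}(-,v)$ for the five objects $v$ extends to their direct sums. This gives
$$a'=\operatorname{coker}b',\qquad b=\operatorname{coker}a,\qquad c'=\operatorname{coker}(ca),\qquad a'c'=\operatorname{coker}c.$$
So each $\rho_v$ is a cokernel. Direct sums of kernels are kernels and direct sums of cokernels are cokernels, so the same holds for every $Z$.

Finally, $\ker\rho_X=c$ and $\operatorname{coker}\sigma_X=c'$. Their composite $c'c=b'wb$ is a basis element of $\Lambda$, so it is nonzero. ∎

Both one-sided forms of normality fail as well. The kernel $K$ of $\rho_X$ is not in $\mathcal E/0$, because $b\ne0$. The cokernel $Q$ of $\sigma_X$ is not in $\mathcal M/0$, because $b'\neq0$.
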